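\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip \noindent {\bf #1 }\nopagebreak}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{Complete families of smooth curves on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth projective surface that contains a complete one-parameter family of smooth ample curves with varying moduli. In the other direction, we show that any such surface has maximal Albanese dimension, and is of general type if it is minimal. A complete family of smooth curves on a surface never has more than two moduli, and it has at most one unless the surface is a ball quotient.
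\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

\head{Complete families.} Let $X$ be a smooth complex projective surface. A \emph{complete family of smooth curves} on $X$ is a divisor $\cC\subset T\times X$, where $T$ is a smooth connected projective variety, such that the projection $\cC\to T$ is smooth with connected fibers. The fibers $C_t\subset X$ are the \emph{members} of the family. If they have genus $g\geq 2$, the \emph{number of moduli} of the family is the dimension of the image of $T$ in $\cM_g$. The family is \emph{isotrivial} if all members are isomorphic, which is automatic for $g\leq 1$.

The problem of moving a smooth embedded curve in a complete family, without ever letting it become singular, goes back to Harris \cite{Harris}, who considered curves in projective space. Chang and Ran \cite{CR1, CR2} proved that a complete family of smooth non-degenerate curves in $\bP^r$ has dimension at most $r-2$. The lower the dimension of the ambient variety, the harder it is to make the moduli vary. In $\bP^4$ there is no difficulty, since a general projection of any non-isotrivial complete one-parameter family embeds every fiber.

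This paper treats the lowest dimension, where the ambient variety is a surface. One can take $X$ to be a Kodaira fibration, that is, the total space of a non-isotrivial smooth family over a complete curve, and take the members to be its fibers. These are pairwise disjoint. There are also well-known complete families of smooth \emph{ample} curves: lines in $\bP^2$, translates of a curve on an abelian surface, the curves $t+C$ on $\Sym^2 C$, and minimal sections of suitable ruled surfaces. All of them are isotrivial. The question is whether this is forced, and if it is not, on which surfaces the moduli can vary.

\head{A family with moduli.} Our first result is that isotriviality is not forced. We know of no earlier example.

\begin{thm}\label{T:exist}
There is a minimal surface $X$ of general type with a complete one-parameter family of smooth ample curves that is not isotrivial.

For every odd $h\geq 3$, one can arrange that the members have genus $1+2^{h-1}(4h-3)$ and self-intersection $2^{h+1}$.
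\end{thm}

The smallest of these examples has members of genus $37$ and self-intersection $16$. The construction is the branched covering method of Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah}, carried out on the symmetric square of a curve in place of a product.

\head{Which surfaces occur.} Recall that $X$ has maximal Albanese dimension if the image of its Albanese map is a surface.

\begin{thm}\label{T:albanese}
Suppose that $X$ has a non-isotrivial complete family of smooth curves. Then
\begin{enumerate}
\item either $X$ has maximal Albanese dimension, or the Albanese map of $X$ is a Kodaira fibration and the members are its fibers, and
\item if $X$ is minimal, then it is of general type.
\end{enumerate}
\end{thm}

The first statement does not assume minimality. It shows, for instance, that every complete family of smooth curves on a birationally ruled surface is isotrivial, whatever the genus of the base. It also applies to surfaces of general type whose Albanese image is a point or a curve.

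\head{How many moduli.} Our last result is a bound in the spirit of Chang and Ran.

\begin{thm}\label{T:moduli}
A complete family of smooth curves on $X$ has at most two moduli. It has at most one unless $X$ is a quotient of the complex ball.
\end{thm}

So, apart from ball quotients, no surface does better than those of Theorem \ref{T:exist}.

\head{What is not proved.} We do not know whether minimality is needed in the second part of Theorem \ref{T:albanese}, or whether the exception in Theorem \ref{T:moduli} occurs. We also do not decide whether $\bP^3$ contains a non-isotrivial complete family of smooth curves.

\head{Additional context.} Complete families of smooth complete intersections were studied by Benoist \cite{Benoist}. For Kodaira fibrations in general, see the survey \cite{Catanese}. Chen, Gounelas and Ottem \cite{CGO} recently used the isotrivial families of minimal sections mentioned above to cover configuration spaces of curves by complete curves.

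\section{The normal bundle}\label{S:normal}

Fix a complete family of smooth curves $\cC\subset T\times X$, with projections $\pi\colon \cC\to T$ and $f\colon \cC\to X$. Write $K$ for the canonical class of $X$, and $c_2$ for its second Chern class or for the degree of that class. Let $\omega$ be the relative canonical bundle of $\pi$, and let $N=\cO(\cC)|_\cC$. We omit pullbacks from $X$ to $T\times X$ from the notation, and write $\equiv$ for numerical equivalence.

The smoothness of the members gives the following identity.

\begin{lem}\label{L:chern}
On $\cC$ we have
$$\omega=N+f^*K \quad\text{and}\quad \omega\cdot N=-f^*c_2.$$
Consequently, in $H^6(T\times X,\bQ)$,
\begin{equation}\label{E:cubic}
\cC^3+\cC^2K+\cC c_2=0.
\end{equation}
\end{lem}

\begin{proof}
Since $\pi$ is smooth, there is an exact sequence of vector bundles
$$0\to \omega^{-1}\to f^*T_X\to N\to 0.$$
Taking Chern classes gives the first two formulas. Pushing the relation $(N+f^*K)N+f^*c_2=0$ forward to $T\times X$ gives \eqref{E:cubic}.
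\end{proof}

We will compare this with the positivity of $\omega$; see \cite{Arakelov} for one-parameter families and \cite{Wolpert} in general.

\begin{thm}[Arakelov, Wolpert]\label{T:positive}
Suppose that $g\geq 2$, that $\dim T\geq 1$, and that $T\to \cM_g$ is generically finite onto its image. Then $\omega$ is nef and $\omega^{\dim T+1}>0$. If $T$ is a curve, then $\omega$ is ample.
\end{thm}

Any non-isotrivial family can be pulled back to a non-isotrivial family over a curve. For the rest of this section, assume that $T$ is a curve and that the family is not isotrivial. The members are irreducible and not all equal. Hence their numerical class $L$ is nef, and $f$ is generically finite of some degree $e>0$.

\begin{cor}\label{C:regular}
The surface $X$ is irregular.
\end{cor}

\begin{proof}
If $H^1(X,\bQ)=0$, then $\cC\equiv L+eF$, where $F=\{t\}\times X$. Since $L$ is nef,
$$-ec_2=\omega\cdot N\geq e(2g-2)>0.$$
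But $c_2=2+b_2(X)$ is positive.
\end{proof}

\begin{cor}\label{C:product}
No finite \'etale cover of $X$ is an abelian surface or the product of an elliptic curve and another curve.
\end{cor}

\begin{proof}
Suppose $X'\to X$ is such a cover. Then $K^2=c_2=0$, and $X'$ has a nowhere vanishing vector field. Let $\cC'$ be a connected component of $\cC\times_X X'$. The vector field gives a section of the pullback of $N$ to $\cC'$. This section is not identically zero, because a nowhere vanishing vector field cannot be tangent to a smooth curve of genus at least two.

By Lemma \ref{L:chern} we have $\omega\cdot N=0$. As $\omega$ is ample, the section has no zeros, and so $N\equiv 0$. Thus $\omega^2=eK^2=0$, which is a contradiction.
\end{proof}

\section{Covers of a symmetric square}\label{S:construction}

Let $h\geq 3$ be odd. Let $C$ be a curve of genus $h$ with a fixed point free involution $\iota$, that is, a connected \'etale double cover of a curve of genus $(h+1)/2$. Set $Y=\Sym^2 C$, and let $\beta\colon Y\to J$ be an Abel--Jacobi map to the Jacobian of $C$.

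The curves $Y_t=\{t+x : x\in C\}$, for $t\in C$, form an isotrivial complete family on $Y$. Its total space is $C\times C$, embedded in $C\times Y$ by $(t,x)\mapsto (t,t+x)$. Each $Y_t$ is ample, since its pullback under the quotient map $C\times C\to Y$ is $\{t\}\times C+C\times \{t\}$.

We will branch along the smooth curve
$$Z=\{x+\iota x : x\in C\}\subset Y.$$
It is disjoint from the diagonal. Its pullback to $C\times C$ is therefore the graph $\Gamma$ of $\iota$, with multiplicity one. So $Z$ meets every $Y_t$ transversally, in the single point $t+\iota t$.

\begin{lem}\label{L:root}
There is an isogeny $J'\to J$ of degree $2^h$ such that the pullback $Z'$ of $Z$ to $Y'=Y\times_J J'$ is divisible by two in $\Pic(Y')$. The surface $Y'$ is connected, as is the preimage in $Y'$ of each $Y_t$.
\end{lem}

\begin{proof}
By Macdonald \cite{Macdonald}, the ring $H^*(Y,\bZ)$ is generated by $\beta^*H^1(J,\bZ)$ and the class $\eta$ of $Y_t$. So
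$$[Z]=m\eta+\beta^*w$$
for some $m\in \bZ$ and $w\in H^2(J,\bZ)$.

Pull this equation back by the map $C\to Y$ given by $x\mapsto 2x$. The left side becomes zero, and $\eta$ pulls back to a class of degree two. The composite $C\to J$ is, up to translation, twice an Abel--Jacobi map, so $\beta^*w$ pulls back to a class of degree divisible by four. Hence $m$ is even.

View $w$ as an alternating form on $H_1(J,\bZ)$. Its reduction modulo two has an isotropic subspace of dimension $h$. The preimage of this subspace is a sublattice of index $2^h$ on which $w$ takes even values. Let $J'\to J$ be the corresponding isogeny. Then $[Z']$ vanishes in $H^2(Y',\bZ/2)$, and the Kummer sequence shows that $\cO(Z')$ has a square root.

The last claim holds because $H_1(Y_t,\bZ)\to H_1(J,\bZ)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
By Lemma \ref{L:root}, there is a double cover $X\to Y'$ branched exactly along the smooth divisor $Z'$. Then $X$ is a smooth connected surface, and $X\to Y$ is finite of degree $2^{h+1}$. Set $T=C$ and
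$$\cC=(C\times C)\times_Y X\subset T\times X,$$
so that $C_t$ is the pullback of $Y_t$ to $X$.

Each $C_t$ is ample, with $C_t^2=2^{h+1}Y_t^2=2^{h+1}$. The preimage of $Y_t$ in $Y'$ is smooth and connected, and meets $Z'$ transversally in $2^h$ points. Its double cover $C_t$ is therefore smooth and connected for every $t\in T$. The Riemann--Hurwitz formula gives
$$2g-2=2^{h+1}(2h-2)+2^h,$$
which is the genus in the statement.

Let $K_2$ be the pullback of $K_C$ to $C\times C$ by the second projection. Numerically, $\omega$ is the pullback of $K_2+\frac12\Gamma$ under $\cC\to C\times C$. Since $K_2^2=0$ and $K_2\cdot \Gamma=-\Gamma^2=2h-2$, we get
$$\omega^2=2^{h+1}\cdot\tfrac34(2h-2)>0.$$
An isotrivial smooth family of genus at least two becomes a product after a finite base change, and so has $\omega^2=0$. Hence our family is not isotrivial.

Finally, $K_X$ is numerically the pullback of $K_Y+\frac12Z$. The symmetric square of a curve of genus at least three is a minimal surface of general type, so $K_Y$ is nef and big. We have $K_Y\cdot Z=2h-2$ and $Z^2=1-h$, so $(K_Y+\frac12Z)\cdot Z>0$. Thus $K_Y+\frac12Z$ is nef and big, and $X$ is minimal of general type.
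\end{proof}

\begin{rem}
For $h=3$ one finds $K_X^2=152$ and $c_2(X)=112$, so $X$ is not a ball quotient. Here $e=2$, $\omega^2=48$ and $\omega\cdot f^*K=272$. Thus $\omega\cdot N=48-272=-2\cdot 112$, in agreement with Lemma \ref{L:chern}.
\end{rem}

\section{Surfaces whose Albanese image is a curve}\label{S:albanese}

Most of the work for Theorem \ref{T:albanese} is in the following statement.

\begin{prop}\label{P:curve}
Suppose that the Albanese image of $X$ is a curve. Then the members of any non-isotrivial complete family of smooth curves on $X$ are contracted by the Albanese map.
\end{prop}

The idea is to push the family down to the product of $T$ and the Albanese curve. There we find a nef class and a pseudo-effective class, whose intersection number we can compute using \eqref{E:cubic}. It turns out to have the wrong sign, except in one borderline case.

\subsection{Intersection numbers}

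We may assume that $T$ is a curve, and we keep the notation $L$ and $e$ of Section \ref{S:normal}. The Albanese map is a fibration $\rho\colon X\to D$ with connected fibers onto a smooth curve of genus at least one, and $\rho^*\colon \Pic^0(D)\to\Pic^0(X)$ is an isomorphism \cite[Chapter V]{Beauville}. Let $\varphi$ be the class of a fiber, and set
$$a=L\cdot\varphi,\qquad c=K\cdot \varphi,\qquad k=\deg K_D\geq 0.$$
Either $c=-2$ or $c\geq 0$. Suppose, for a contradiction, that $a>0$. If $a=1$ then every member is isomorphic to $D$, so in fact $a\geq 2$.

Let $p\colon T\times X\to T\times D$ be the map induced by $\rho$. Its restriction $q\colon \cC\to T\times D$ is finite, since no member is contracted by $\rho$. Let $\Phi$ be the class of $T\times\{d\}$ on $T\times D$. Define
$$\Lambda=L-\frac{L^2}{2a}\varphi \qquad\text{and}\qquad u=K\cdot\Lambda,$$
so that $\Lambda^2=0$ and $\Lambda\cdot\varphi=a$. For $\varepsilon>0$, the class $\Lambda+\varepsilon\varphi$ has positive square and positive degree on the fibers, and so is big. Hence $\Lambda$ is pseudo-effective.

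Since $\Pic^0(X)=\Pic^0(D)$, the seesaw principle shows that $\cO(\cC)$ is the tensor product of a line bundle from $X$ and a line bundle from $T\times D$. We can therefore write
$$\cC\equiv \Lambda+p^*P$$
for a rational divisor class $P$ on $T\times D$. Restricting to $T\times\{x\}$ shows that $P\cdot\Phi=e$.

\begin{lem}\label{L:numbers}
We have
\begin{gather}
(3a+c)P^2=-e(2u+c_2), \label{E:P}\\
q_*\omega\equiv (2a+c)P+u\Phi. \label{E:push}
\end{gather}
\end{lem}

\begin{proof}
For divisor classes $A$ and $B$ on $X$,
$$p_*(AB)=(A\cdot B)\Phi,\qquad p_*(A\cdot p^*P)=(A\cdot\varphi)P,\qquad p_*\big((p^*P)^2\big)=0.$$
It follows that $\cC^3=3aP^2$, that $\cC^2K=2eu+cP^2$, and that $\cC c_2=ec_2$. So \eqref{E:P} is a restatement of \eqref{E:cubic}. For \eqref{E:push}, expand $q_*\omega=p_*\big(\cC(\cC+K)\big)$ in the same way.
\end{proof}

\subsection{Positivity}

For a real divisor class $Z$ on $X$, define
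$$\alpha(Z)=p_*(\cC\cdot Z)=(Z\cdot\varphi)P+(Z\cdot\Lambda)\Phi.$$
Note that $\alpha(\Lambda)=aP$.

\begin{lem}\label{L:alpha}
The linear map $\alpha$ takes pseudo-effective classes to pseudo-effective classes, and nef classes to nef classes. In particular, $P$ is pseudo-effective.
\end{lem}

\begin{proof}
Let $Z\subset X$ be an irreducible curve. It is not contained in every member, so $\cC$ meets $T\times Z$ properly. Hence $\alpha(Z)$ is represented by an effective divisor, supported on the set of $(t,d)$ for which $Z$ meets $C_t\cap\rho^{-1}(d)$. Taking limits gives the first claim.

Given $(t,d)$, the set $C_t\cap\rho^{-1}(d)$ is finite, so a general curve in any very ample linear system avoids it. Thus, if $Z$ is very ample, $\alpha(Z)$ has an effective representative that misses any given point. Such a class is nef, and taking limits gives the second claim.
\end{proof}

The class $q_*\omega$ is nef by Theorem \ref{T:positive}. For ruled surfaces we need a little more than this.

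\begin{lem}\label{L:nef}
The class $M=q_*\omega-k\Phi$ is nef.
\end{lem}

\begin{proof}
Let $\Gamma\subset T\times D$ be an irreducible curve. We must show that $\omega\cdot q^*\Gamma\geq k\,\Phi\cdot\Gamma$. If $\Gamma=\{t\}\times D$, this is the inequality $2g-2\geq k$, which holds because $C_t$ covers $D$.

Otherwise $\Gamma$ dominates $T$. Let $\Gamma_1$ be a component of $q^*\Gamma$, and let $\mu$ be its multiplicity. At a general point of $\Gamma_1$, both $\Gamma_1$ and $\Gamma$ are \'etale over $T$, and so the map $C_t\to D$ has local degree $\mu$ at that point.

Write $q(t,z)=(t,y(t,z))$ in local coordinates. The derivatives $\partial^j y/\partial z^j$ with $1\leq j<\mu$ vanish at a general point of $\Gamma_1$, and hence on all of $\Gamma_1$. By the chain rule, $\partial^\mu y/\partial z^\mu$ then defines a section of $\omega^{\mu}\otimes (\rho f)^*K_D^{-1}$ over $\Gamma_1$. This section is not identically zero, so
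$$\mu\,\omega\cdot\Gamma_1\geq k\deg(\Gamma_1\to D)\geq k\,\Phi\cdot\Gamma.$$
The other components of $q^*\Gamma$ contribute non-negatively, because $\omega$ is nef.
\end{proof}

\subsection{The proof of Theorem \ref{T:albanese}}

\begin{proof}[Proof of Proposition \ref{P:curve}]
By \eqref{E:push} we have $M\cdot P=(2a+c)P^2+e(u-k)$. Substituting \eqref{E:P} gives
\begin{equation}\label{E:key}
(3a+c)\,M\cdot P=-eS,
\end{equation}
where
$$S=(a+c)u+(2a+c)c_2+(3a+c)k.$$
Since $3a+c>0$, Lemmas \ref{L:alpha} and \ref{L:nef} show that $S\leq 0$. If $k=0$, then even $S<0$. Indeed, in that case $M\cdot P=\omega\cdot q^*P$ is the intersection of an ample class with a non-zero pseudo-effective class.

Suppose first that $c\geq 0$. All rational curves on $X$ lie in fibers of $\rho$, and the general fiber is not rational, so $X$ is not ruled. Hence $c_2\geq 0$. Moreover $K=K_0+E$, where $K_0$ is the pullback of the nef canonical class of the minimal model, and $E$ is effective and supported in fibers of $\rho$. We have $K_0\cdot\Lambda\geq 0$ because $\Lambda$ is pseudo-effective, and $E\cdot\Lambda=E\cdot L\geq 0$ because $L$ is nef. So $u\geq 0$ and $S\geq (3a+c)k$. This is a contradiction, whether or not $k=0$.

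Now suppose that $c=-2$. Then $X$ is obtained from a $\bP^1$-bundle $X_0\to D$ by $s\geq 0$ blow-ups. Let $E_1,\ldots,E_s$ be the total transforms of the exceptional curves, and let $\xi$ be the pullback of $-\frac12K_{X_0/D}$. We have $\xi^2=0$ and $\xi\cdot\varphi=1$, and
$$K\equiv-2\xi+k\varphi+\sum_j E_j,\qquad c_2=-2k+s.$$
Write $\Lambda\equiv a\xi+b\varphi-\sum_j m_jE_j$. Then $m_j=L\cdot E_j$. This number lies between $0$ and $a$, since $E_j$ and $\varphi-E_j$ are both effective. The equation $\Lambda^2=0$ says that $2ab=\sum_j m_j^2$, and therefore
$$u=ak-2b+\sum_j m_j=ak+\sum_j \frac{m_j(a-m_j)}{a}\geq ak.$$
It follows that
$$S\geq (a-1)(a-2)k+(2a-2)s\geq 0.$$
This is a contradiction unless $k>0$, $a=2$ and $s=0$.

In the remaining case $S=0$, so $M\cdot P=0$ by \eqref{E:key}. Lemma \ref{L:numbers} gives $P^2=-ek/2<0$ and $M\cdot\Phi=2e>0$. Thus $\alpha(\Lambda)=2P$ is not nef, and by Lemma \ref{L:alpha} neither is $\Lambda$. Choose a curve $Z\subset X$ with $Z\cdot\Lambda<0$. Then $\alpha(Z)$ is pseudo-effective, while
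$$M\cdot\alpha(Z)=(Z\cdot\Lambda)\,M\cdot\Phi<0.$$
This contradicts Lemma \ref{L:nef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:albanese}, first statement]
By Corollary \ref{C:regular}, the Albanese image of $X$ is not a point. Suppose that it is a curve $D$. By Proposition \ref{P:curve}, each member lies in a fiber of $X\to D$.

The members cover $X$ and the general fiber is smooth and connected, so some member is a whole fiber. All members have the same numerical class, so each of them is a whole fiber, and every fiber occurs. Hence $X\to D$ is smooth and not isotrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:albanese}, second statement]
A Kodaira fibration is of general type, so we may assume that $X$ has maximal Albanese dimension. Let $X\to \overline X$ be the birational part of the Stein factorization of the Albanese map. Then $\overline X$ is a normal surface that is finite over an abelian variety. By Kawamata \cite[Theorem 13]{Kawamata}, any such variety has a finite \'etale cover that is the product of an abelian variety and a normal variety of general type, where either factor may be a point.

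If $X$ is not of general type, this cover is an abelian surface, or the product of an elliptic curve and a smooth curve. In particular $\overline X$ is smooth, and so $X=\overline X$ by minimality. This contradicts Corollary \ref{C:product}.
\end{proof}

\section{Proof of Theorem \ref{T:moduli}}\label{S:moduli}

Suppose that a family has at least $n\geq 1$ moduli. After replacing $T$ with a resolution of a suitable subvariety, we may assume that $\dim T=n$ and that $T\to\cM_g$ is generically finite onto its image. Theorem \ref{T:positive} then gives $\omega^{n+1}>0$.

By Lemma \ref{L:chern} we have $\omega^2=\omega\cdot f^*K-f^*c_2$. Since $X$ is a surface, multiplying by $\omega$ once and then again gives
$$\omega^3=\omega\cdot f^*(K^2-c_2)\qquad\text{and}\qquad \omega^4=0.$$
So $n=3$ is impossible, which proves the first claim.

Now take $n=2$. Let $A\in H^2(T,\bQ)$ be the class of the restriction of $\cC$ to $T\times\{x\}$, for a general point $x\in X$. The degree of $\omega$ on the fiber $f^{-1}(x)$ is
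$$\cC(\cC+K)\cdot[T\times\{x\}]=A^2,$$
and this is non-negative because $\omega$ is nef. Since $\omega^3=(K^2-c_2)A^2$ is positive, we get
\begin{equation}\label{E:signs}
A^2>0\qquad\text{and}\qquad K^2>c_2.
\end{equation}

Set $U=\cC+\frac13K$, and let $\delta$ be the rational number $\frac13K^2-c_2$. Completing the cube in \eqref{E:cubic} gives
$$U^3=\delta\, A\otimes[x].$$
Write the K\"unneth decomposition of $U$ as $A+\gamma+B$, with $\gamma\in H^1(T)\otimes H^1(X)$ and $B\in H^2(X)$. The components of the last equation in $H^4(T)\otimes H^2(X)$ and in $H^2(T)\otimes H^4(X)$ are
$$3A^2B+3A\gamma^2=0\qquad\text{and}\qquad 3AB^2+3\gamma^2B=\delta\,A\otimes[x].$$
Multiply the first of these by $B$ and the second by $A$. The left sides become equal, so $\delta A^2=0$. Together with \eqref{E:signs}, this shows that
$$K^2=3c_2>0.$$

A surface with $K^2>0$ is rational or of general type, and $X$ is not rational by Corollary \ref{C:regular}. A minimal surface of general type satisfies $K^2\leq 3c_2$, with equality only for ball quotients \cite{Yau, Miyaoka}. Blowing up lowers $K^2$ and raises $c_2$. Hence $X$ is minimal and is a ball quotient. \qed

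\end{document}
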